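# A short proof that rigid systems have uniformly rigid, weakly mixing models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoso and Shao proved that every non-periodic ergodic rigid system has a uniformly rigid, topologically weakly mixing model. We give a short proof based on three explicit perturbations of a function and a nested sequence of balls in $L^1$. The proof needs only aperiodicity in place of ergodicity, and it identifies the model explicitly.

## 1. The theorem and its background

A *system* $(X,\mu,T)$ is an invertible measure preserving transformation of a standard probability space. It is *rigid along* an increasing sequence $(n_i)$ of positive integers if $\|f\circ T^{n_i}-f\|_2\to0$ for all $f\in L^2(\mu)$. It is *aperiodic* if its periodic points form a null set.

A homeomorphism $S$ of a compact metric space $(Y,d)$ is *uniformly rigid along* $(m_k)$ if $\sup_y d(S^{m_k}y,y)\to 0$. It is *topologically weakly mixing* if for all nonempty open sets $U_1,\dots,U_4$ there is an integer $h$ such that $U_1\cap S^{-h}U_2$ and $U_3\cap S^{-h}U_4$ are both nonempty. It is a *model* of $(X,\mu,T)$ if $(Y,\nu,S)$ is isomorphic to $(X,\mu,T)$ for some invariant Borel probability measure $\nu$.

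Let $\Omega=[0,1]^{\mathbb Z}$, with the shift $(\sigma y)(t)=y(t+1)$ and the metric
$$d(y,y')=\sup_{t\in\mathbb Z}2^{-|t|}|y(t)-y'(t)|.$$

**Theorem.** *Let $(X,\mu,T)$ be aperiodic and rigid along $(n_i)$. There is a subsequence $(m_k)$ of $(n_i)$ such that the compact shift-invariant set*
$$Y=\{y\in\Omega:\ |y(t+m_k)-y(t)|\le 1/k\ \text{ for all } t\in\mathbb Z,\ k\ge1\}$$
*has the following properties.*

1. *$(Y,\sigma)$ is uniformly rigid along $(m_k)$.*
2. *$(Y,\sigma)$ is topologically weakly mixing.*
3. *There is an invariant probability measure $\nu$ with support $Y$ such that $(Y,\nu,\sigma)$ is isomorphic to $(X,\mu,T)$.*

This contains the main theorem of Donoso and Shao [DS, Theorem 1.1]. Their hypothesis is that the system is ergodic and $\mu$ is non-atomic, and such a system is aperiodic. Indeed, otherwise ergodicity gives $T^p=\mathrm{id}$ a.e. for some $p\geq 1$. Then $A\cup TA\cup\dots\cup T^{p-1}A$ is a nontrivial invariant set whenever $0<\mu(A)<1/p$.

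**Previous work.** Uniform rigidity was introduced by Glasner and Maon [GM]. They attribute to Weiss an unpublished result that amounts to the existence of a uniformly rigid model, without weak mixing. The proof in [DS] is the only earlier proof of the full theorem that I know. Kousek, Saavedra-Araya and Zelada [KSZ, Corollary 1.5] recently showed that passing to a subsequence is necessary.

The proof in [DS] starts from a minimal, topologically mixing model, supplied by Lehrer's refinement [L] of the Jewett–Krieger theorem. It builds Kakutani–Rokhlin towers of two heights and refines them by names. It then repairs each column block by block, using topological mixing to protect the rigidity times chosen earlier. A second induction adds weak mixing.

**What is new.** The main contribution is a simpler proof.

- Each new rigidity time is obtained by a single average. Averaging commutes with $T$, so it preserves all earlier estimates automatically. This replaces the preliminary model and the tower repairs.
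- Injectivity is obtained by storing the point $x\in[0,1)$ in the late digits of $f(x)$.
- Weak mixing and full support come from changing $f$ on a single column, which only needs to have small positive measure.

Beyond elementary measure theory, we use two basic facts. A non-atomic standard probability space is isomorphic to $[0,1)$ with Lebesgue measure. An injective Borel map between standard Borel spaces is a Borel isomorphism onto its image, which is Borel. See [K, 17.41 and 15.2]. The explicit form of $Y$ and the removal of ergodicity are by-products.

**Credit for ideas.** From [DS] we keep the coding by a $[0,1]$-valued function, linear interpolation between blocks, and the writing of prescribed words on a column. Constructions of uniformly rigid subsystems of the Hilbert cube shift go back to Katznelson and Weiss [KW]; see [FHLO] for weakly mixing ones. Our average is a discrete version of the classical smoothing of functions along a flow [AK]. The space $Y$ is analogous to Eberlein's Lipschitz model for flows [E], generalized in [GH].

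## 2. Three perturbations

An aperiodic system has no atoms. So we may assume that $X=[0,1)$, that $\mu$ is Lebesgue measure, and that $T$ is a Borel bijection.

Let $\mathcal F$ be the complete metric space of Borel functions $f:X\to[0,1]$, modulo null sets, with the $L^1$ distance. For $f\in\mathcal F$ put
$$f^\infty(x)=(f(T^tx))_{t\in\mathbb Z},\qquad \nu_f=(f^\infty)_*\mu,\qquad \Delta_mf=\|f\circ T^m-f\|_\infty .$$
Then $f^\infty\circ T=\sigma\circ f^\infty$, so $\nu_f$ is shift-invariant.

Suppose that terms $m_1<\dots<m_k$ of $(n_i)$ have been chosen, where $k\ge0$. Call $f\in\mathcal F$ **$k$-good** if
$$\Delta_{m_j}f<1/j\qquad(1\le j\le k),$$
and put
$$Y_k=\{y\in\Omega:\ |y(t+m_j)-y(t)|\le1/j\ \text{ for all } t\in\mathbb Z,\ 1\le j\le k\}.$$

**Lemma.** *Let $f$ be $k$-good. Each of the following can be achieved by some $k$-good function $g$ arbitrarily close to $f$ in $\mathcal F$.*

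**(a)** *$g$ is $(k+1)$-good, for a suitable later term $m_{k+1}$ of $(n_i)$.*

**(b)** *For some integer $N\ge1$, we have $Ng(x)\equiv x \pmod 1$ for all $x$.*

**(c)** *Given open sets $U_1,\dots,U_4\subset\Omega$ that all meet $Y_k$, there is an integer $h\ge1$ with*
$$\nu_g\Big(\bigcap_{r=1}^4\sigma^{-rh}U_r\Big)>0.$$

*Proof of (a).* Let $K=k+2$, let $m$ be a term of $(n_i)$, and put
$$g=\frac1K\sum_{l=0}^{K-1}f\circ T^{lm}.$$
This is an average of translates of $f$, so it is $k$-good. Since
$$g\circ T^m-g=\frac{f\circ T^{Km}-f}{K},$$
we have $\Delta_mg\le1/K<1/(k+1)$. Finally, $\|g-f\|_1\le K\|f\circ T^m-f\|_1$, which tends to $0$ as $m\to\infty$ along $(n_i)$. Take $m_{k+1}=m$ large. ∎

*Proof of (b).* Put
$$g(x)=\frac{\min(\lfloor Nf(x)\rfloor,\,N-1)+x}{N}.$$
Then $g\in\mathcal F$, $Ng(x)\equiv x\pmod 1$, and $|g-f|\le1/N$. The inequalities defining goodness are strict, so $g$ is $k$-good for large $N$. ∎

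*Proof of (c).* We write a point of each $U_r$ along one thin column and interpolate slowly between them.

Choose a point of each $U_r\cap Y_k$ and multiply these four points by a constant $c<1$. If $c$ is close enough to $1$, we obtain $y_r\in U_r$ with
$$|y_r(t+m_j)-y_r(t)|\le c/j\quad\text{and}\quad \Delta_{m_j}f\le c/j\qquad(t\in\mathbb Z,\ j\le k).\tag{1}$$

Let $h$ be a large integer, greater than $m_1,\dots,m_k$. There is a Borel set $B$ with $0<\mu(B)\le h^{-2}$ such that the levels $T^tB$, $0\le t<6h$, are disjoint. Indeed, by aperiodicity the sets $I\setminus\bigcup_{0<t<6h}T^{-t}I$, with $I$ a rational interval, cover almost all of $X$. One of them has positive measure, and we take $B$ to be a small subset of it.

For $r=1,\dots,4$, define $\lambda_r$ and $g_r$ on this column by
$$\lambda_r(T^tx)=\max\Big(0,\,1-\frac{|t-rh|}{h}\Big),\qquad g_r(T^tx)=y_r(t-rh)\qquad(x\in B,\ 0\le t<6h),$$
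and let both vanish off the column. Put
$$\lambda_0=1-\sum_{r=1}^4\lambda_r,\qquad g_0=f,\qquad g=\sum_{r=0}^4\lambda_rg_r .$$
As a function of the level $t$, the sum $\lambda_1+\dots+\lambda_4$ rises linearly from $0$ to $1$ on $[0,h]$, equals $1$ on $[h,4h]$, and falls linearly to $0$ on $[4h,5h]$. It vanishes on the bottom and top levels. Hence all five weights are nonnegative and satisfy $|\lambda_r\circ T-\lambda_r|\le1/h$ on $X$. In particular $g\in\mathcal F$. Since $g=f$ off the column, $\|g-f\|_1\le6/h$.

*The function $g$ is $k$-good.* For $m=m_j$ with $j\le k$, write
$$g\circ T^m-g=\sum_{r=0}^4\lambda_r\,(g_r\circ T^m-g_r)+\sum_{r=0}^4(\lambda_r\circ T^m-\lambda_r)\,(g_r\circ T^m).$$
A point where $\lambda_r>0$ for some $r\ge1$ lies below level $5h$, so $T^m$ moves it up $m$ levels within the column. By (1), the first sum is therefore at most $c/j$ in absolute value almost everywhere. The second is at most $5m_j/h$. Thus $\Delta_{m_j}g<1/j$ for large $h$.

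*The four sets are visited.* For $x\in B$, $1\le r\le4$ and $s\in\mathbb Z$,
$$|g(T^{rh+s}x)-y_r(s)|\le |s|/h .$$
This is trivial for $|s|\ge h$. For $|s|<h$ it holds because $y_r(s)$ has weight $1-|s|/h$ in the convex combination defining $g(T^{rh+s}x)$. Hence $d(\sigma^{rh}g^\infty(x),y_r)\le1/h$. For large $h$ this gives $g^\infty(B)\subset\bigcap_{r=1}^4\sigma^{-rh}U_r$, and $\mu(B)>0$. ∎

## 3. Proof of the Theorem

Write $e(u)=\exp(2\pi iu)$. For an open set $V\subset\Omega$, an integer $N$, and $\varepsilon>0$, each of the conditions
$$\nu_f(V)>0,\qquad\qquad \int|e(Nf(x))-e(x)|\,d\mu(x)<\varepsilon$$
defines an open subset of $\mathcal F$. For the second, this holds because $e$ is Lipschitz. For the first, suppose that $f_l\to f$ in $\mathcal F$ and $\nu_{f_l}(V)=0$ for all $l$. Along a subsequence, $f_l^\infty\to f^\infty$ almost everywhere. Since $\Omega\setminus V$ is closed, $\nu_f(V)=0$.

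**Construction.** List all quadruples of sets from a countable base of $\Omega$ as $(U_1^k,\dots,U_4^k)$, $k\ge1$. Start with $O_0=\mathcal F$ and $f_0=0$. At stage $k\ge1$ we have $m_1,\dots,m_{k-1}$, an open set $O_{k-1}\subset\mathcal F$, and a $(k-1)$-good function $f_{k-1}\in O_{k-1}$. Proceed as follows.

*Step 1.* If all four sets $U_r^k$ meet $Y_{k-1}$, part (c) gives $h_k$ such that the open set $O'$ of those $f\in O_{k-1}$ with
$$\nu_f\Big(\bigcap_{r=1}^4\sigma^{-rh_k}U_r^k\Big)>0\tag{2}$$
contains a $(k-1)$-good function. Otherwise put $O'=O_{k-1}$.

*Step 2.* Part (b) gives $N_k$ such that the open set $O''$ of those $f\in O'$ with
$$\int|e(N_kf(x))-e(x)|\,d\mu(x)<2^{-k}\tag{3}$$
contains a $(k-1)$-good function.

*Step 3.* Part (a) gives $m_k$ and a $k$-good function $f_k\in O''$. Let $O_k$ be an open ball about $f_k$, of radius at most $2^{-k}$, whose closure lies in $O''$.

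By completeness, $f_k$ converges to a function $f$ that lies in every $O_k$. Put $\nu=\nu_f$ and note that $Y=\bigcap_kY_k$.

**Uniform rigidity.** By the definition of $Y$, we have $d(\sigma^{m_k}y,y)\le1/k$ for all $y\in Y$.

**Isomorphism.** For $l\ge k$ the function $f_l$ is $k$-good, so $\nu_{f_l}(\Omega\setminus Y_k)=0$. As shown above, this passes to the limit. Hence $\nu(Y)=1$.

By (3), the series $\sum_k|e(N_kf(x))-e(x)|$ has finite integral. Therefore
$$e(x)=\lim_{k\to\infty}e(N_kf(x))\qquad\text{for almost every }x .$$
Since $e$ is injective on $[0,1)$, the function $f$ is injective on a Borel set of full measure, and so is $f^\infty$. Thus $f^\infty$ is an isomorphism from $(X,\mu,T)$ to $(Y,\nu,\sigma)$.

**Full support and weak mixing.** Let $U_1,\dots,U_4$ be basic open sets that meet $Y$, and say they form the $k$-th quadruple. They meet $Y_{k-1}\supset Y$, so $f$ satisfies (2). Write $h=h_k$.

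First, $\nu(U_1)=\nu(\sigma^{-h}U_1)>0$. As $U_1$ was arbitrary, the support of $\nu$ is $Y$.

Second, by (2) and $\nu(Y)=1$, some $y\in Y$ has $\sigma^{rh}y\in U_r$ for $r=1,\dots,4$. Then
$$\sigma^hy\in Y\cap U_1\cap\sigma^{-h}U_2,\qquad \sigma^{3h}y\in Y\cap U_3\cap\sigma^{-h}U_4 .$$
So $(Y,\sigma)$ is topologically weakly mixing. ∎
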